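\documentclass[twocolumn,prd,amsmath,amssymb]{revtex4}

\begin{document}
\title{The quantum limit on distance measurement in a braneworld\\
is fixed by its Newtonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A TeV fundamental scale has been argued to produce a length uncertainty that
grows as a power of the distance. We solve the underlying clock-and-mirror
experiment in the linearized theory, keeping the quantum motion of both bodies,
their recoil and the gravitational back-reaction of the signal, and optimizing
over all states of the apparatus and all readouts. If the potential on the brane
is $-MG(r)/r$, with $G$ varying no faster than a power, the least mean square
error for a distance $l$ and a signal of duration $2\tau$ is
$\int_\tau^l G(r)\,dr/r$ within constant factors. This holds for compact,
noncompact and warped extra dimensions. In the ADD model it gives
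$l_F^{2+n}/\tau^n+l_{Pl}^2\ln(l/\tau)$, and we find the best constant in the
first term for every $n$. The part enhanced by the low fundamental scale does
not grow with distance, and the bounds on that scale drawn from the power law do
not follow. We also prove that no Ricci-flat shape of the extra space can remove
the enhancement that remains.
\end{abstract}

\maketitle

In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD}, gravity
spreads into $n$ extra dimensions and becomes strong at a length $l_F=1/m_F$
that may be as large as an inverse TeV. One must then ask how sharply distances
on the brane can be defined. Maziashvili \cite{Ma06} studied this question with
the thought experiment of Salecker and Wigner \cite{SW}, in which a clock times
the round trip of light to a mirror. In units $\hbar=c=1$ his estimate of the
least error is
\begin{equation}\label{old}
\delta l\sim\left(l_F^{2+n}\,l\right)^{1/(3+n)} .
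\end{equation}
He inferred $m_F\gtrsim10^8$~TeV from cosmic rays, and later
$m_F\gtrsim10^{16}$~GeV from photon arrival times \cite{Ma07}. He proposed shape
moduli as a remedy and left open what could protect models without compact extra
dimensions. In this paper we treat the same experiment as a problem of quantum
estimation. We obtain matching upper and lower bounds on its error, which replace
Eq.~(\ref{old}) and cover the noncompact models too.

We begin with what is known. For $n=0$, Eq.~(\ref{old}) is the relation of
K\'arolyh\'azy and of Ng and van Dam \cite{KNvD}, whose necessity was disputed in
\cite{crit}. Jaekel and Reynaud \cite{JR} computed the spectrum of distance
fluctuations in the four-dimensional graviton vacuum and argued that it limits an
optimized apparatus to about the Planck length $l_{Pl}$. This spectrum and the
detector response were studied again in \cite{CKS,FO}. Afshordi, Freidel, von
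Gersdorff and Oberfrank \cite{AFGO} treated the fluctuations induced by massive
fields through their spectral densities, and found that noise does not accumulate
along the path in a Lorentz-invariant vacuum. For flat compact extra dimensions
of size $L$, Yu, Svaiter and Ford \cite{YSF} found a flight-time variance of
order $l_{Pl}^2\ln(l/L)$. They subtracted the uncompactified vacuum, which
removes the term enhanced by $l_F$. The absence of a random walk and the
appearance of a logarithm are therefore known. To our knowledge the optimum over
all quantum strategies of given duration has not been determined, nor has its
dependence on the extra dimensions.

Our main result is the following. Write the static potential of a mass $M$ on the
brane as $V(r)=-MG(r)/r$, and suppose that for some number $D$
\begin{equation}\label{doub}
G(r/2)\le D\,G(r)\quad\mbox{for all }r>0 .
\end{equation}
\emph{In the linear theory defined by Eqs.~(\ref{KL}) and (\ref{int}) below, the
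least root mean square error attainable with a signal of duration $2\tau\le l$
and an apparatus of size $w\le\tau$ obeys}
\begin{equation}\label{main}
\delta l_{min}^2\asymp I\equiv\int_\tau^l G(r)\,\frac{dr}{r} .
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between two positive
constants. These, like all constants called $c$ or $C$ below, depend only on $D$
and on an exponent $b$ describing the profile of the apparatus. In the ADD model
they depend only on $n$ and $b$. The proof has three steps. We express the vacuum
noise through $G$, reduce the optimal measurement to a variational problem for
this noise, and bound that problem from both sides.

Consider a Poincar\'e-invariant brane in a bulk whose linear perturbations have
no ghosts or tachyons. Matter couples to the induced metric
$\eta_{\mu\nu}+h_{\mu\nu}$, of signature $(-+++)$, through
$\frac12h_{\mu\nu}T^{\mu\nu}$. The Kaluza-Klein decomposition makes $h_{\mu\nu}$
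a sum or integral of free fields of mass $m\ge0$. Apart from terms with a factor
$k_\mu$ carrying a free index, which are gauge terms, its vacuum correlator is
\begin{multline}\label{KL}
\langle h_{\mu\nu}(t,{\bf r})h_{\rho\sigma}(0)\rangle=
16\pi\iint\frac{d^3k\;e^{-i\omega t+i{\bf k}\cdot{\bf r}}}{(2\pi)^3\,2\omega}\\
\times\left[\eta_{\mu(\rho}\eta_{\sigma)\nu}\,d\mu_1(m)
+\eta_{\mu\nu}\eta_{\rho\sigma}\,d\mu_2(m)\right],
\end{multline}
with $\omega^2={\bf k}^2+m^2$. A massless graviton has $d\mu_2=-d\mu_1/2$, a
massive one has $d\mu_2=-d\mu_1/3$, and a scalar has $d\mu_1=0$, $d\mu_2>0$. The
measure $\mu=\mu_1+\mu_2$ is therefore positive. A static source and the
potential $V=-h_{00}/2$ select the $0000$ component of the corresponding
propagator, so that
\begin{equation}\label{G}
G(r)=\int e^{-mr}\,d\mu(m).
\end{equation}
We assume that this is finite for $r>0$. It is a nonincreasing function. We write
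$N(m)=\mu([0,m])$.

Place a freely falling clock at $z=0$ and a freely falling mirror at $z=l$. In
the gauge $h_{0\mu}=0$ they keep their coordinates and the clock reads $t$. For a
ray reflected at time $t$, half the round-trip time exceeds $l$ by
\begin{equation}\label{X}
X(t)=\frac14\int_{-l}^{l}ds\;h_{zz}(t+s,\,z=l-|s|).
\end{equation}
For a plane wave put $x=k_z/\omega$, $y=\omega l$ and $\xi^\mu=(x,0,0,1)$, as in
\cite{FO,AFGO}. Since $\xi\cdot k=0$, the amplitude
$H=\xi^\mu\xi^\nu h_{\mu\nu}$ is gauge invariant, and it equals $h_{zz}$ in our
gauge. Integration gives
\begin{gather}
X(t)=\frac{He^{-i\omega t}}{2i\omega(1-x^2)}\,B(x,y),\nonumber\\
B(x,y)=x\cos y+i\sin y-xe^{ixy}.\label{B}
\end{gather}
Contracted with four $\xi$'s, both tensors in Eq.~(\ref{KL}) give $(1-x^2)^2$.
That only one combination of spectral densities survives was seen for
matter-induced noise in \cite{AFGO}. What matters here is that this combination
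is $\mu$, the measure of the Newtonian potential, whatever the mixture of spins.

To give the apparatus a size $w$ we average Eq.~(\ref{X}) over rigid
translations, with a weight whose Fourier transform is $(1+w^2{\bf k}^2)^{-b}$.
The fixed exponent $b>0$ may be taken as large as is needed to make self-fields
finite. For a real function $f$ write $X_f=\int fX\,dt$, and similarly for other
operators, and let $\hat f(\omega)=\int fe^{i\omega t}dt$. At fixed $m$ the
momentum measure in Eq.~(\ref{KL}) is $\omega\,d\omega\,dx/8\pi^2$, with
$|x|\le v=(1-m^2/\omega^2)^{1/2}$. Hence
\begin{gather}
\langle X_f^2\rangle=\int_0^\infty\frac{d\omega}{\omega}\,
\sigma(\omega)\,|\hat f(\omega)|^2,\label{var}\\
\sigma(\omega)=\frac1{2\pi}\int_{m<\omega}
\frac{d\mu(m)}{(1+w^2\omega^2v^2)^{2b}}\int_{-v}^{v}|B|^2dx .\label{sigma}
\end{gather}
For a single massless graviton and $w=0$ this has the frequency dependence found
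in \cite{JR,CKS}. As a check of the normalization, it tends to
$8l_{Pl}^2y^2/15\pi$ at small $y$, which is what the fluctuation-dissipation
theorem gives from the quadrupole formula.

The uncertainty in Eq.~(\ref{old}) is attributed to the act of measuring, so the
vacuum noise alone does not answer it. We now quantize the apparatus. Let the
true distance be $l+\theta$, with $\theta$ a small unknown. Let $q_1$ and $q_2$
be the quantum displacements of the clock and the mirror from their reference
geodesics. They add
\[
Q(t)=q_2(t)-\tfrac12\left[q_1(t-l)+q_1(t+l)\right]
\]
to the measured distance. The signal is a carrier of frequency $\omega_0$ that
reaches the mirror during the window $|t|<\tau$. Let $F(t)$ be twice its power
fluctuation, and let $Z(t)$ be its phase relative to the clock divided by
$2\omega_0$. The $F$'s commute with each other, so do the $Z$'s, and
$[F(t),Z(t')]=i\delta(t-t')$. The phase acquired on the round trip gives the
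usual interaction of linear optomechanics,
\begin{equation}\label{int}
S_{int}=\int_{-\tau}^{\tau}dt\,F(t)\left[\theta+Q(t)+X(t)\right].
\end{equation}
Varying $q_1$ and $q_2$ gives the recoil of both bodies. Varying $h_{\mu\nu}$
gives a conserved source, because $X$ is gauge invariant. This source contains
the light, the recoil, and the energy that the clock lends to the signal. Thus
the gravitational time dilation caused by that uncertain energy, an effect of the
kind invoked in \cite{Ma07}, is included.

The gravitational field starts in its vacuum. The light, the two bodies and any
auxiliary systems start in an arbitrary joint state independent of $\theta$.
Afterwards they may be measured in any way. We define $\delta l_{min}$ as the
infimum of the root mean square error over all such strategies whose estimate of
$\theta$ is locally unbiased at $\theta=0$. We claim that, exactly,
\begin{equation}\label{opt}
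\delta l_{min}^2=\Delta^2\equiv\inf_f\,\langle X_f^2\rangle ,
\end{equation}
where $f$ runs over smooth real functions supported inside the window with
$\int f\,dt=1$. They need not be positive.

The $F(t)$ commute and are conserved, so they drive the bodies and the
gravitational modes as a classical source would. The scattering operator of
linear systems driven in this way is
\[
{\cal S}_\theta=e^{i\Theta[F]}\exp\Big(i\!\int F\,(\theta+Q+X)\,dt\Big),
\]
where $Q$ and $X$ now evolve freely and $\Theta$ is a real quadratic functional.
All commutators of $Q$'s and of $X$'s are numbers. The commutator expansion
therefore terminates:
\[
{\cal S}_\theta^\dagger Z_f{\cal S}_\theta=\theta+Z_f+Q_f+X_f+F_g,\qquad
{\cal S}_\theta^\dagger F{\cal S}_\theta=F .
\]
The real function $g$ is fixed by $f$, the masses, $l$, $w$ and the propagator.
The term $F_g$ contains all the recoil and gravitational back-reaction, and it
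does grow with $l$. But $Z_f-F_g$ is a single quadrature of the outgoing light
and can be measured. This is the variational readout of \cite{VR}. Its result is
\[
\theta+Z_f+Q_f+X_f .
\]
The variance of $Z_f$ tends to zero for coherent light of increasing power. Free
motion is linear in time, so $\frac12[q_1(t-l)+q_1(t+l)]=q_1(t)$ and
\[
Q_f=q_2(t_0)-q_1(t_0),\qquad t_0=\int tf\,dt .
\]
The spreading of the clock during the flight has cancelled. What remains refers
to one instant, and is made as small as we please by wave packets that focus at
$t_0$ \cite{Yuen}. This proves $\delta l_{min}\le\Delta$. It also shows why
Eq.~(\ref{old}) can be evaded. Its derivations count the size of the clock as an
error, and add to it a spreading or a time dilation that a suitable readout
removes.

For the converse we simulate the experiment with a fixed quantum channel, a
method known in metrology \cite{KD}. We may assume $\Delta>0$. Give the
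one-particle vectors $X_f|0\rangle$, with $f$ real and supported in the window,
the inner product ${\rm Re}\langle\cdot|\cdot\rangle$. By the definition of
$\Delta$, the functional $X_f|0\rangle\mapsto\int f\,dt$ has norm $1/\Delta$. The
Riesz theorem supplies a one-particle vector $\psi$ with
\[
\|\psi\|=1/\Delta,\qquad {\rm Re}\langle\psi|X_f|0\rangle=\int f\,dt .
\]
The unitary operator
${\cal D}_\theta=\exp\{\theta[a^\dagger(\psi)-a(\psi)]/2\}$ acts on the
gravitational field alone. It satisfies
${\cal D}_\theta^\dagger X(t){\cal D}_\theta=X(t)+\theta$ throughout the window,
so ${\cal S}_\theta={\cal D}_\theta^\dagger{\cal S}_0{\cal D}_\theta$. The factor
${\cal D}_\theta^\dagger$ drops out when the field is traced over. The final
state of the apparatus is thus obtained from the coherent state
${\cal D}_\theta|0\rangle$ by a channel that does not depend on $\theta$, and any
strategy amounts to a measurement on that state. Its quantum Fisher information
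is $\|\psi\|^2=1/\Delta^2$. The quantum Cram\'er-Rao inequality \cite{Hel} bounds
the variance of a locally unbiased estimate from below by the inverse of this
information. Hence $\delta l_{min}\ge\Delta$, and Eq.~(\ref{opt}) is proved.

To pass from Eq.~(\ref{opt}) to Eq.~(\ref{main}) we first compare $\sigma$ with
$G$. Equation (\ref{B}) gives $|B|\le2$, and the integral (\ref{X}) gives
$|B|\le y$. In the other direction consider
\[
j(y)=\int_{|x|\le\sqrt3/2}|B|^2dx .
\]
This is continuous, and it is positive for $y>0$ because $xe^{ixy}$ is not linear
in $x$. At small $y$ we have $B=iy(1-x^2)+O(y^2)$. At large $y$ the interference
of the last term of $B$ with the first two integrates to zero, so
$\liminf j\ge\int x^2dx>0$. Thus $j(y)\ge c\min(1,y^2)$. Since $v\ge\sqrt3/2$
when $m\le\omega/2$,
\begin{equation}\label{sN}
\frac{c\,N(\omega/2)}{(1+w^2\omega^2)^{2b}}\le
\frac{\sigma(\omega)}{\min(1,y^2)}\le\frac4\pi N(\omega).
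\end{equation}
Next we use a standard Tauberian argument \cite{HS}. Equation (\ref{G}) gives
$N(\omega)\le e\,G(1/\omega)$. Splitting the same integral at $m=a/r$ gives
\[
G(r)\le N(a/r)+e^{-a/2}G(r/2).
\]
With $a=2\ln(2D)$ and Eq.~(\ref{doub}) this becomes $G(r)\le2N(a/r)$. Iterating
Eq.~(\ref{doub}) shows that
\begin{equation}\label{pow}
G(r/s)\le Ds^\gamma G(r)\quad(s\ge1),\qquad\gamma=\log_2D .
\end{equation}
Therefore $N(\omega/2)\ge\frac12G(2a/\omega)\ge c\,G(1/\omega)$, and
\begin{equation}\label{sG}
\frac{c}{(1+w^2\omega^2)^{2b}}\le
\frac{\sigma(\omega)}{G(1/\omega)\min(1,\omega^2l^2)}\le C .
\end{equation}

For the upper bound in Eq.~(\ref{main}) take $f(t)=f_1(t/\tau)/\tau$, with $f_1$
a fixed smooth nonnegative function of unit integral supported in $(-1,1)$. In
Eq.~(\ref{var}) the range $\omega<1/l$ contributes at most $CG(l)$, and the range
$1/l<\omega<1/\tau$ at most $CI$. The range $\omega>1/\tau$ contributes at most
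$CG(\tau)$, by Eq.~(\ref{pow}) and the rapid decay of $\hat f_1$. Since
$l\ge2\tau$,
\[
G(l)\le G(\tau)\le DG(2\tau)\le DI/\ln2 ,
\]
and so $\Delta^2\le CI$.

The lower bound must hold for every $f$, including oscillating ones designed to
avoid the noisy frequencies. For any real test function $U$, the Parseval
identity and the Cauchy-Schwarz inequality give
\begin{equation}\label{dual}
\Big(\int fU\,dt\Big)^2\le\frac{\langle X_f^2\rangle}{\pi^2}
\int_0^\infty\frac{d\omega}{\omega}\frac{|\omega\hat U|^2}{\sigma(\omega)} .
\end{equation}
Choose a smooth compactly supported $u$ that equals 1 on $[-1,1]$ and whose
moments of order $0,\dots,\lceil\gamma\rceil+1$ vanish. This is arranged by
adding bumps outside $[-1,1]$. Then $\phi(s)=|s\hat u(s)|$ is $O(s^{\gamma+3})$
at small $s$ and decays rapidly at large $s$. Set
\[
U(t)=\frac1I\int_\tau^l\frac{dr}{r}\,G(r)\,u(t/r).
\]
This equals 1 in the window, so the left side of Eq.~(\ref{dual}) is 1. As
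$\int\phi\,ds/s$ is finite, another use of Cauchy-Schwarz gives
\[
|\omega\hat U|^2\le\frac{C}{I^2}\int_\tau^l\frac{dr}{r}\,G(r)^2\phi(\omega r).
\]
For $w\le\tau\le r\le l$ and $s=\omega r$, Eqs.~(\ref{pow}) and (\ref{sG}) imply
\begin{equation}\label{ratio}
G(r)/\sigma(\omega)\le C\left(s^{-\gamma-2}+s^{4b}\right).
\end{equation}
The integral in Eq.~(\ref{dual}) is then at most
\[
\frac C{I^2}\int_\tau^l\frac{dr}rG(r)\int_0^\infty\frac{ds}s\,\phi(s)
\left(s^{-\gamma-2}+s^{4b}\right)\le\frac CI .
\]
Thus $\langle X_f^2\rangle\ge cI$ for every admissible $f$. This completes the
proof of Eq.~(\ref{main}).

We now apply the result to the ADD model. Let the extra space be any compact
Ricci-flat manifold of dimension $n\ge1$, with a brane of negligible tension at a
point $o$. Let $l_F^{2+n}$ be the higher-dimensional Newton constant. In harmonic
gauge the components $h_{\mu\nu}$ obey the scalar wave equation of the bulk, and
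$d\mu_2=-d\mu_1/(n+2)$. In terms of the normalized eigenfunctions $\chi_j$ and
eigenvalues $m_j^2$ of the internal Laplacian,
\[
N(m)=\kappa_nl_F^{2+n}\sum_{m_j\le m}|\chi_j(o)|^2,\qquad
\kappa_n=\frac{2(n+1)}{n+2}.
\]
Introduce the heat kernel $K(t)=\sum_j|\chi_j(o)|^2e^{-m_j^2t}$. The identity
$e^{-mr}=\int_0^\infty e^{-s-m^2r^2/4s}\,ds/\sqrt{\pi s}$ gives
\[
G(r)=\kappa_nl_F^{2+n}\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,e^{-s}K(r^2/4s).
\]
Let ${\cal V}(r)$ be the volume of the internal ball of radius $r$ about $o$. We
use two theorems on complete manifolds of nonnegative Ricci curvature. Li and Yau
\cite{LY} proved that $K(t)\asymp1/{\cal V}(\sqrt t)$, with constants depending
only on $n$. The Bishop-Gromov theorem \cite{Pet} states that ${\cal V}(r)/r^n$
is nonincreasing and never exceeds its Euclidean value. It follows that
${\cal V}(r)/{\cal V}(r/\sqrt{4s})$ lies between $1$ and $(4s)^{n/2}$, whence
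$G(r)\asymp l_F^{2+n}/{\cal V}(r)$. Equation (\ref{doub}) then holds with $D$
depending only on $n$. We conclude that, \emph{uniformly in the shape and size of
the extra space,}
\begin{equation}\label{vol}
\delta l_{min}^2\asymp l_F^{2+n}\int_\tau^l\frac{dr}{r\,{\cal V}(r)} .
\end{equation}
The spin-two modes carry more than half the weight of each level. Giving masses
to the light scalars, with the spin-two tower left as it is, therefore changes
only the constants. For the square torus of side $2\pi L$ we have
$1/{\cal V}\asymp r^{-n}+L^{-n}$ and $l_{Pl}^2\asymp l_F^{2+n}/L^n$, so that
\begin{equation}\label{add}
\delta l_{min}^2\asymp\frac{l_F^{2+n}}{\tau^n}+l_{Pl}^2\ln\frac l\tau .
\end{equation}
A low fundamental scale thus penalizes fast measurements. The cost of a long
distance is only a logarithm, with the four-dimensional coefficient.

When the first term dominates, its best constant can be found. \emph{As
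$w/\tau$, $\tau/l$ and $(\tau/L)^n\ln(l/\tau)$ tend to zero, the ratio
$\delta l_{min}^2\tau^n/l_F^{2+n}$ tends to}
\begin{equation}\label{Cn}
A_n=\frac{(n+6)\,\Gamma(\frac n2)\,\Gamma(\frac n2+1)}
{2(n+2)(n+3)\,\pi^{(n+1)/2}\,\Gamma(\frac{n+1}2)} .
\end{equation}
For instance $A_1=7/48$, $A_2=2/(5\pi^2)$ and $A_3=9/(160\pi)$.

To prove this, set $\tau=1$ and divide out the factor $l_F^{2+n}$. In the limit,
$N(m)\to\kappa_nm^n/[(4\pi)^{n/2}\Gamma(\frac n2+1)]$ uniformly on bounded sets.
On a compact interval of positive frequencies Eq.~(\ref{sigma}) becomes
\[
\sigma=\frac1{2\pi}\int_{-1}^1|B|^2N\big(\omega\sqrt{1-x^2}\big)\,dx+o(1).
\]
Here $|B|^2$ equals $(1+3x^2)/2$ plus terms oscillating with the phases
$2\omega l$ and $(1\pm x)\omega l$. By the Riemann-Lebesgue lemma $\sigma$, which
stays bounded, converges weakly on the interval to $s_n\omega^n$. The remaining
integral over $x$ gives
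\[
s_n=\frac{n+6}{(n+2)(n+3)\sqrt\pi\,(4\pi)^{n/2}\,\Gamma(\frac{n+1}2)} .
\]
For fixed $f$, Eq.~(\ref{sG}) bounds the contribution of $\omega<\eta<1$ by
$C[\eta^n+L^{-n}(1+\ln l)]$. The contribution of high frequencies is uniformly
small as well. Hence
\[
\langle X_f^2\rangle\to s_n{\cal E}[f],\qquad
{\cal E}[f]=\int_0^\infty\omega^{n-1}|\hat f|^2d\omega .
\]
This gives $\limsup\Delta^2\le s_n\inf{\cal E}$.

For the opposite inequality take a sequence of nearly optimal $f$'s. Every smooth
function on $[-1,1]$ has a compactly supported extension with the vanishing
moments used above. Equations (\ref{dual}) and (\ref{ratio}), with $r=1$, then
show that the $f$'s are bounded as distributions. Along a subsequence their
Fourier transforms converge locally uniformly to that of a distribution
$f_\infty$, supported in $[-1,1]$ and of unit integral. Restricting
Eq.~(\ref{var}) to a compact interval, and enlarging the interval after taking
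the limit, gives $\liminf\Delta^2\ge s_n{\cal E}[f_\infty]$. Contraction and
mollification approximate $f_\infty$ in ${\cal E}$ by admissible functions. So
$\Delta^2\to s_n\inf{\cal E}$.

It remains to minimize ${\cal E}$. Put $\nu=n/2$. The Weber-Schafheitlin integral
\cite{Wat} gives
$\int_0^\infty\omega^{\nu-1}J_\nu(\omega)\cos\omega t\,d\omega
=2^{\nu-1}\Gamma(\nu)$ for $|t|<1$ and $0<\nu<3/2$. For admissible $f$ it follows
that
\[
\int_0^\infty\omega^{\nu-1}J_\nu(\omega)\,{\rm Re}\hat f\,d\omega
=2^{\nu-1}\Gamma(\nu),
\]
and this extends to all $\nu>0$ by analyticity. Since
$\int_0^\infty J_\nu^2\,d\omega/\omega=1/(2\nu)$, Cauchy-Schwarz yields
\[
{\cal E}[f]\ge2^{n-1}\Gamma(\nu)\Gamma(\nu+1).
\]
Equality holds for $\hat f\propto\omega^{-\nu}J_\nu(\omega)$, that is, for
$f\propto(1-t^2)^{(n-1)/2}$ in the window. This profile, familiar from the
fractional Laplacian \cite{Get}, is again a limit of admissible functions.
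Multiplying by $s_n$ gives Eq.~(\ref{Cn}).

These statements are proved in the linear theory. For the terms that it omits we
have only power counting, which we now give. Take $w\sim\tau$, bodies of mass $M$
and small compactness $\varepsilon=MG(\tau)/\tau$, and light of wavelength
$\lambda\gg l_F$. Reaching $\delta l^2\sim G(\tau)$ requires a pulse energy of
order $\lambda/G(\tau)$. The bodies then recoil with velocity
$\lambda/(\varepsilon\tau)$ and have a velocity spread $1/(M\delta l)$.
Diffraction, the drift of the bodies and the noise in their kinematic time
dilation have the relative sizes
\[
l\lambda/\tau^2,\qquad l\lambda/(\varepsilon\tau^2),\qquad
l\lambda/(\varepsilon\tau)^2 .
\]
All three can be made small when $\varepsilon\tau\gg\sqrt{l\,l_F}$. For shorter
signals we make no claim that the optimum is attainable beyond the linear theory.
For $l=1$~km and $m_F=1$~TeV one has $\sqrt{l\,l_F}\sim10^{-6}$~cm. With $n=2$
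and $\tau=1$~m, Eq.~(\ref{add}) gives an error of order $10^{-33}$~cm for an
ideal apparatus, where Eq.~(\ref{old}) would forbid anything below about
$4\times10^{-13}$~cm.

We turn to cosmic rays. Applied to a de Broglie wavelength, Eq.~(\ref{old}) gives
$\delta p/p\sim(p/m_F)^{(2+n)/(3+n)}$, which is the origin of the bound in
\cite{Ma06}. The effect of the fluctuating metric can instead be computed
directly. For a particle moving along $z$ with speed $\beta\le1$, the momentum
seen by freely falling observers at rest obeys
$\dot p/p=-\frac12\partial_th_{zz}$. Over any distance a plane wave therefore
produces $|\delta p/p|\le|H|/(1-\beta x)$. Now average over arrival times with
the weight $f_1(t/\tau)/\tau$. Using $(1-x^2)/(1-\beta x)\le1+|x|$ in
Eq.~(\ref{KL}), we find
\begin{equation}\label{dp}
\Big\langle\Big(\frac{\delta p}p\Big)_{\!f}^2\Big\rangle\le
\frac{28}{3\pi}\int_0^\infty\omega N(\omega)|\hat f|^2d\omega
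\le C\,\frac{G(\tau)}{\tau^2}.
\end{equation}
The bound holds frequency by frequency, and involves neither the energy nor the
distance. Even for $\tau=1$~fm it gives
$\delta p/p\lesssim(l_F/\tau)^{1+n/2}$, which is below $10^{-7}$ for $n\ge2$ and
$m_F=1$~TeV. The one-way delay of a photon is obtained by replacing $|B|$ with
$2(1+x)|\sin[y(1-x)/2]|\le\min(4,y)$. Its averaged variance is thus at most $CI$,
whatever the photon energy. Neither of the bounds on $m_F$ quoted at the start
follows from propagation through this vacuum. Graviton emission and strong
gravity in the collisions that create or stop the particle are separate effects,
which we have not treated.

Our proofs assume a flat brane and do not extend to black holes. As an estimate
only, putting $l\sim\tau\sim r_g$ in Eq.~(\ref{add}) suggests a relative horizon
uncertainty $(l_F/r_g)^{1+n/2}\sim S^{-1/2}$, where $S$ is the entropy. Equation
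(\ref{old}) gives $S^{-1/(3+n)}$. Both are of order one at $r_g\sim l_F$, in
agreement with the warning in \cite{Ma06} about the lightest black holes.

We can now answer the question of a protecting mechanism. For every Ricci-flat
extra space, ${\cal V}(r)$ is bounded both by its Euclidean value and by the
total volume. Equation (\ref{vol}) then gives
\begin{equation}\label{nogo}
\delta l_{min}^2\ge c\left[\frac{l_F^{2+n}}{\tau^n}
+l_{Pl}^2\ln\frac l\tau\right],
\end{equation}
with $c$ independent of the shape. At fixed $l_F$ and $l_{Pl}$ the square torus
is therefore already optimal up to a constant, and shape moduli cannot suppress
the fluctuations parametrically. This does not conflict with Dienes \cite{Di}.
The unbounded gain in the mass gap found there is measured relative to an
elongated rectangular torus, and the gap itself is bounded at fixed volume.

No such mechanism is needed, with or without compactification. The proof of the
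upper bound gives $\delta l_{min}^2\le C[I+G(\tau)]$ as soon as
Eq.~(\ref{pow}) holds at the single radius $r=\tau$. Any braneworld of the class
(\ref{KL}) that obeys Newton's law at distances above $\tau$, and departs from it
by at most a power below, therefore has
$\delta l_{min}^2\le Cl_{Pl}^2\ln(l/\tau)$. Where Eq.~(\ref{doub}) holds we know
the answer for all durations. For example, the noncompact Randall-Sundrum model
with curvature radius $\ell$ has $G\simeq l_{Pl}^2$ for $r\gg\ell$ and
$G\propto l_{Pl}^2\ell/r$ for $r\ll\ell$ \cite{RS}. Thus
$G\asymp l_{Pl}^2(1+\ell/r)$, and Eq.~(\ref{main}) gives
\[
\delta l_{min}^2\asymp l_{Pl}^2\left[\frac\ell\tau+\ln\frac l\tau\right].
\]
Here, as in the ADD model, the limit rises parametrically above its
four-dimensional value only for signals shorter than the distance at which
Newton's law fails.

\end{document}
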